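\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry,hyperref}
\setlist[enumerate]{label=(\roman*)}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\T}{\mathcal T}
\newcommand{\1}{\mathbf 1}
\newcommand{\ud}{\,\mathrm d}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\Uf}{U_{\mathrm{fin}}}
\DeclareMathOperator{\tr}{tr}
\let\phi\varphi
\let\epsilon\varepsilon
\allowdisplaybreaks

\title{Sharp conditions for stochastic evolution equations\\ driven by cylindrical stable and L\'evy noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

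\begin{abstract}
We prove existence and uniqueness of mild solutions of evolution equations with multiplicative cylindrical L\'evy noise, for an arbitrary strongly continuous semigroup $S$. The diffusion coefficient needs to be Hilbert--Schmidt and Lipschitz only after composition with $S(t)$, with a constant $K(t)$ that may blow up at $t=0$. For an arbitrary cylindrical L\'evy process, $K\in L^2$ suffices. For symmetric $\alpha$-stable noise, $\alpha\in(0,2)$, the condition is $K^\alpha\log_+K\in L^1$, or $K\in L^1$ if $\alpha<1$ and there is a drift. None of these conditions can be weakened. In particular, $K\in L^\alpha$ is not sufficient.
\end{abstract}

\section{Introduction}

A central result of the semigroup approach to stochastic partial differential equations concerns the equation
\begin{equation}\label{eq.spde}
\mathrm dX(t)=\big(AX(t)+F(X(t))\big)\ud t+G(X(t))\ud L(t),\qquad t\in[0,T],
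\end{equation}
where $A$ generates a strongly continuous semigroup $S$ on a Hilbert space $H$. If $L$ is a cylindrical Brownian motion, the equation is well posed as soon as $F$ is Lipschitz and
\begin{equation}\label{eq.K}
\|S(t)G(0)\|_\HS\le K(t),\qquad \|S(t)(G(x)-G(y))\|_\HS\le K(t)\|x-y\|
\end{equation}
for some $K\in L^2(0,T)$; see Da Prato and Zabczyk \cite[Sec.\ 7.1]{DZ}. Unbounded kernels $K$ are essential in applications. The identity and non-zero multiplication operators on $L^2$ are not Hilbert--Schmidt, and it is the semigroup that regularises the noise.

For stable noise, singular kernels have been treated in the random field approach, for instance by Balan \cite{Ba} and Chong \cite{Ch}. For the canonical $\alpha$-stable cylindrical process they have been treated when the noise is additive, by Brze\'zniak and Zabczyk \cite{BZ} and by Riedle \cite{R18}. The exact condition in that case is $\int_0^T\|S(t)G\|_\HS^\alpha\ud t<\infty$.

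The multiplicative equation was first solved by Kosmala and Riedle \cite[Th.\ 12]{KR}. They assume $\alpha\in(1,2)$, a contraction semigroup whose generator has compact resolvent and spectrum in a sector, and Lipschitz coefficients that are bounded in the domain of a fractional power of $-A$. Bod\'o, Riedle and T\'ybl \cite{BRT} also work under Lipschitz and boundedness conditions. The strongest result known to us is due to Bod\'o, Cox, Jakubowski and Riedle \cite{BCJR}. By an adaptive Euler--Peano scheme they obtain existence and uniqueness for an arbitrary cylindrical L\'evy process and globally Lipschitz coefficients. In these works $G$ takes values in the Hilbert--Schmidt operators, which corresponds to a bounded kernel in \eqref{eq.K}.

The aim of this paper is to determine which kernels are allowed. For every semigroup and every initial condition we prove that \eqref{eq.spde} is well posed under the following conditions:
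\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{ll}
$L$ an arbitrary cylindrical L\'evy process: & $\int_0^TK^2\ud t<\infty$;\\
$L$ symmetric $\alpha$-stable, with $\alpha\ge1$ or $F=0$: & $\int_0^TK^\alpha\log_+K\ud t<\infty$;\\
$L$ symmetric $\alpha$-stable, with $\alpha<1$ and general $F$: & $\int_0^TK\ud t<\infty$.
\end{tabular}
\end{center}
For Lipschitz coefficients the solution is moreover c\`adl\`ag, again for every semigroup. The precise statement is Theorem \ref{th.main}. All three conditions are optimal by Theorem \ref{th.sharp} and Remark \ref{re.sharp}. Thus the condition $K\in L^\alpha$, which both the Gaussian and the additive case suggest, fails by exactly one logarithm.

The proofs rest on the following arguments.
\begin{itemize}
\item[(a)] Truncating the jumps of each projection $L(\cdot)u$ at a fixed level is not linear in $u$. For this reason \cite{JR,KR,BCJR} work without a L\'evy--It\^o decomposition. We show that there is always a single set of jumps, of arbitrarily small intensity, whose removal leaves a cylindrical L\'evy process with weak second moments. This is a version for L\'evy measures of the Maurey--Nikishin factorisation theorem \cite{Ma}, and it reduces general noise to the square-integrable theory of \cite{PZ,R14}. For diagonal noise a truncation of this kind appears in \cite{KRv}.
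\item[(b)] For stable noise we bound a small moment of the $L^\alpha(0,T;H)$-norm of a stochastic convolution by the \emph{same} moment of the $L^\alpha$-norm of its integrand. This makes Banach's fixed point theorem available. The logarithm is the one in the criterion for $\alpha$-integrability of the paths of an $\alpha$-stable process; see Rosi\'nski and Woyczy\'nski \cite{RW} and \cite[Sec.\ 11.3]{ST}. The same phenomenon produces our counterexamples.
\item[(c)] C\`adl\`ag versions of convolutions with jump martingales are usually obtained from contractivity or a dilation \cite{Ko,HS}. We use instead a bisection argument modelled on Chentsov's criterion \cite[Sec.\ 10]{Bi}. For Brownian motion and arbitrary semigroups, Veraar and van Winden \cite{VW} prove a related chaining estimate, and show that square integrability of the integrand alone is not enough.
\end{itemize}

Section \ref{se.pre} fixes the notation. Section \ref{se.est} contains the decomposition of the noise and the estimates for stable convolutions. Section \ref{se.aux} provides a Gronwall lemma and the maximal inequality. The main results are stated and proved in Section \ref{se.spde}.

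\section{Preliminaries}\label{se.pre}

Let $U$ and $H$ be real separable Hilbert spaces, let $T>0$, and let $(\Omega,\F,P,(\F_t))$ satisfy the usual conditions. The space of Hilbert--Schmidt operators is $L_\HS(U,H)$. We write $\|\cdot\|_q$ for the (quasi-)norm of $L^q(0,T)$, also for vector-valued functions, and $k*m(t)=\int_0^tk(t-s)m(s)\ud s$. Constants $C$ may change from line to line, and $\inf\emptyset=\infty$.

A \emph{cylindrical L\'evy process} is a family of continuous linear maps $L(t)\colon U\to L^0(\Omega)$ such that $(L(t)u_1,\dots,L(t)u_n)_{t\ge0}$ is an $(\F_t)$-L\'evy process for all $u_1,\dots,u_n\in U$. It is \emph{symmetric $\alpha$-stable}, where $\alpha\in(0,2)$, if every $L(1)u$ has a symmetric $\alpha$-stable law, possibly degenerate. The \emph{canonical} process is the one with $\E e^{iL(t)u}=e^{-t\|u\|^\alpha}$. We assume $\dim U=\infty$, since otherwise $L$ can be extended by zero to $U\oplus\ell^2$.

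Fix an orthonormal basis $(e_n)$ of $U$. Let $P_n$ be the projection onto $U_n=\operatorname{span}(e_1,\dots,e_n)$, and let $\Uf=\bigcup_nU_n$. The process $Z=(L(\cdot)e_n)_n$ has a c\`adl\`ag version in $\R^\infty$. Let $N$ be the point process of its jumps $(s,\Delta Z(s))$, and put $\nu(B)=\E N((0,1]\times B)$ for Borel sets $B\subseteq\R^\infty\setminus\{0\}$. The measure $\nu$ is $\sigma$-finite, because it is finite on the sets $\{\max_{i\le n}|z_i|>1/n\}$. If $\nu(B)<\infty$, then $N((0,\cdot]\times B)$ is a counting process and an $(\F_t)$-L\'evy process. Hence $N$ is an $(\F_t)$-Poisson random measure with intensity $\mathrm ds\,\nu(\mathrm dz)$.

For $u\in\Uf$ and $z\in\R^\infty$ the pairing $\langle u,z\rangle$ is a finite sum, and so is $\psi z$ for an operator $\psi=\psi P_n$. By the L\'evy--Khintchine formula,
\begin{equation}\label{eq.LK}
-\log|\E e^{iL(1)u}|=\tfrac12g(u)+\chi(u),\qquad \chi(u):=\int(1-\cos\langle u,z\rangle)\,\nu(\mathrm dz),
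\end{equation}
for $u\in\Uf$. Here the quadratic form $g(u)$ is the variance of the Gaussian part of $L(1)u$.

Let $\Lambda^r$ be the space of predictable $L_\HS(U,H)$-valued processes with $\|\Psi\|_r<\infty$ a.s. Convergence in $\Lambda^r$ means $\|\Psi_n-\Psi\|_r\to0$ in probability. We call a predictable $\Psi$ \emph{elementary} if it is bounded and $\Psi=\Psi P_n$ for some $n$. In this case $\int\Psi\ud L:=\sum_{i\le n}\int\Psi e_i\ud Z_i$ is an ordinary stochastic integral. Every $\Psi\in\Lambda^r$ is the limit in $\Lambda^r$ of the elementary processes
\[
\Psi^{(n)}:=\Psi P_n\1_{\{\|\Psi\|_\HS\le n\}}.
\]

\section{Tail and moment estimates}\label{se.est}

\subsection{Removing the large jumps}

In this subsection $L$ is an arbitrary cylindrical L\'evy process.

\begin{Lemma}\label{le.B}
For every $\epsilon>0$ there are a Borel set $B$ and a constant $c$ such that
\[
\nu(B)\le\epsilon,\qquad \int_{B^c}\langle u,z\rangle^2\,\nu(\mathrm dz)\le c\|u\|^2\quad\text{for all }u\in\Uf.
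\]
\end{Lemma}

\begin{proof}
Put $\eta=\epsilon/8$. By continuity of $L(1)$ there is $\delta>0$ such that the left side of \eqref{eq.LK} is at most $\eta$ for $\|u\|\le\delta$. Since $1-\cos ja\le j^2(1-\cos a)$ for integers $j$, it follows that $\chi(u)\le2\eta(1+\|u\|^2/\delta^2)$ on $\Uf$.

For a non-negative symmetric operator $Q$ on $U_n$ let $w_Q(z)=\exp(-\frac12\langle QP_nz,P_nz\rangle)$. Integrating $\chi$ against the centred Gaussian law with covariance $Q$ gives
\[
J(Q):=\int(1-w_Q)\ud\nu\le2\eta(1+\delta^{-2}\tr Q).
\]
The function $J(Q)-4\eta\delta^{-2}\tr Q$ is continuous by dominated convergence. It vanishes at $0$ and is negative when $\tr Q>\delta^2$. It therefore has a maximiser $Q_n$ with $\tr Q_n\le\delta^2$. Write $w_n=w_{Q_n}$. Comparison with $Q_n+\theta u\otimes u$, for $u\in U_n$ and $\theta>0$, yields
\[
\int w_n(z)\,\theta^{-1}\big(1-e^{-\theta\langle u,z\rangle^2/2}\big)\,\nu(\mathrm dz)\le4\eta\delta^{-2}\|u\|^2.
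\]
Let $\theta\to0$ and use Fatou's lemma. Together with the bound on $J(Q_n)$ we obtain
\begin{equation}\label{eq.w}
\int(1-w_n)\ud\nu\le4\eta,\qquad\int w_n(z)\langle u,z\rangle^2\,\nu(\mathrm dz)\le8\eta\delta^{-2}\|u\|^2\quad(u\in U_n).
\end{equation}
A subsequence of $(w_n)$ converges weak$^*$ in $L^\infty(\nu)$ to some $w$ with $0\le w\le1$. For measurable $f\ge0$, the functional $v\mapsto\int fv\ud\nu$ is weak$^*$ lower semicontinuous on $\{v\ge0\}$, because $f$ is an increasing limit of integrable functions. Hence $w$ satisfies \eqref{eq.w} for all $u\in\Uf$. Take $B=\{w<1/2\}$.
\end{proof}

\begin{Theorem}\label{th.LI}
For every $\epsilon>0$ there are a Borel set $B$ with $T\nu(B)\le\epsilon$, a vector $b\in U$, a constant $c$, and a cylindrical L\'evy process $M$ with $\E M(t)u=0$ and $\E|M(t)u|^2\le ct\|u\|^2$, such that
\[
L(t)u=t\langle b,u\rangle+M(t)u+\int_{(0,t]\times B}\langle u,z\rangle\,N(\mathrm ds,\mathrm dz),\qquad u\in\Uf.
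\]
The time $\tau$ of the first jump in $B$ satisfies $P(\tau\le T)\le\epsilon$.
\end{Theorem}

\begin{proof}
Take $B$ from Lemma \ref{le.B} with $\epsilon/T$ in place of $\epsilon$. Let $L'(t)u$ be $L(t)u$ minus the last term above. Then $L'$ is linear in $u\in\Uf$, and its finite-dimensional projections are $(\F_t)$-L\'evy processes. By \eqref{eq.LK}, the quadratic form $g$ is bounded near $0$. So $L'(t)u$ is square integrable, with variance
\[
t\Big(g(u)+\int_{B^c}\langle u,z\rangle^2\,\nu(\mathrm dz)\Big)\le ct\|u\|^2.
\]
Therefore $M(t)u:=L'(t)u-t\,\E L'(1)u$ extends by continuity to a cylindrical L\'evy process on $U$.

The two components of the L\'evy process $(L'(\cdot)u,N((0,\cdot]\times B))$ have no common jumps, and the second is a Poisson process. They are thus independent, and
\[
P(|L'(1)u|>a)\,P(\tau>1)\le P(|L(1)u|>a),\qquad a>0.
\]
It follows that $\E L'(1)u=L'(1)u-M(1)u$ tends to $0$ as $u\to0$ in $\Uf$. This linear functional is therefore of the form $\langle b,u\rangle$.
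\end{proof}

For elementary $\Psi$ we obtain
\begin{equation}\label{eq.loc}
\begin{gathered}
\int_0^t\Psi\ud L=\int_0^t\Psi b\ud s+\int_0^t\Psi\ud M\quad\text{on }\{t<\tau\},\\
\E\Big\|\int_0^t\Psi\ud M\Big\|^2\le c\,\E\int_0^t\|\Psi\|_\HS^2\ud s.
\end{gathered}
\end{equation}
By Doob's inequality and stopping, the integral extends continuously to $\Lambda^2$. It takes values in the c\`adl\`ag processes, equipped with uniform convergence in probability, and \eqref{eq.loc} remains valid.

\subsection{The stable integral}

\begin{Lemma}\label{le.rho}
Let $L$ be symmetric $\alpha$-stable. There is an even Borel function $\rho\colon\R^\infty\setminus\{0\}\to[0,\infty]$ such that, for all $r>0$, $q\in(0,2]$ and $\psi=\psi P_n$,
\begin{gather}
\nu(\rho>r)\le Cr^{-\alpha},\qquad\int_{\{\rho\le r\}}\|\psi z\|^2\,\nu(\mathrm dz)\le Cr^{2-\alpha}\|\psi\|_\HS^2,\label{eq.rho}\\
\int_{\{r/2<\rho\le r\}}\|\psi z\|^q\,\nu(\mathrm dz)\le Cr^{q-\alpha}\|\psi\|_\HS^q.\label{eq.shell}
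\end{gather}
The constant $C$ depends only on $L$.
\end{Lemma}

\begin{proof}
The processes $Z$ and $-Z$ have the same law, and so do $rZ$ and $Z(r^\alpha\cdot)$. Hence $\nu$ is symmetric and $\nu(rB)=r^{-\alpha}\nu(B)$. Take $B$ from Lemma \ref{le.B} with $\epsilon=1$, replace it by $B\cup(-B)$, and set
\[
\rho(z)=\sup\{2^j: j\in\mathbb Z,\ z\in2^jB\},\qquad\sup\emptyset=0.
\]
Then $\nu(\rho>r)\le\sum_{2^j>r}2^{-j\alpha}\nu(B)\le Cr^{-\alpha}$. If $r<2^j\le2r$, then $\{\rho\le r\}\subseteq(2^jB)^c$, and so
\[
\int_{\{\rho\le r\}}\langle u,z\rangle^2\,\nu(\mathrm dz)\le2^{j(2-\alpha)}c\|u\|^2.
\]
Summing over $u=\psi^*x_i$, for an orthonormal basis $(x_i)$ of $H$, proves \eqref{eq.rho}. H\"older's inequality then gives \eqref{eq.shell}.
\end{proof}

Each $Z_i$ is symmetric and has no Gaussian part. It is therefore the sum of its jumps in $\{\rho>\delta\}$ and of its compensated jumps in $\{\rho\le\delta\}$. By \eqref{eq.rho}, an elementary $\Psi$ satisfies
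\begin{equation}\label{eq.sum}
\int_0^t\Psi\ud L=\lim_{\delta\to0}\int_{(0,t]\times\{\rho>\delta\}}\Psi(s)z\,N(\mathrm ds,\mathrm dz)
\end{equation}
uniformly in probability. Let $D\subseteq\Omega\times[0,T]\times\{\rho>\delta\}$ be predictable and symmetric in $z$. Then for $q\in(0,2]$,
\begin{equation}\label{eq.BDG}
\E\sup_{t\le T}\Big\|\int_0^t\!\!\int\1_D\Psi(s)z\,N(\mathrm ds,\mathrm dz)\Big\|^q\le C_q\,\E\int_0^T\!\!\int\1_D\|\Psi(s)z\|^q\,\nu(\mathrm dz)\ud s.
\end{equation}
For $q\le1$ this follows from subadditivity of $a\mapsto a^q$. For $q>1$, if the right side is finite, the compensator vanishes by symmetry and the sum is a martingale. The Burkholder--Davis--Gundy inequality and subadditivity of $a\mapsto a^{q/2}$ then apply.

The probability of a jump with $\|\Psi(s)\|_\HS\,\rho(z)>a$ is at most $Ca^{-\alpha}\E\|\Psi\|_\alpha^\alpha$. Applying \eqref{eq.BDG} with $q=2$ and \eqref{eq.rho} to the other jumps gives
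\[
P\Big(\sup_{t\le T}\Big\|\int_0^t\Psi\ud L\Big\|>a\Big)\le Ca^{-\alpha}\,\E\|\Psi\|_\alpha^\alpha,
\]
which for the canonical process is \cite[Th.\ 2]{KR}. By stopping, the integral extends continuously to $\Lambda^\alpha\supseteq\Lambda^2$.

We call an integrand \emph{admissible} if it lies in $\Lambda^2$, or in $\Lambda^\alpha$ when $L$ is symmetric $\alpha$-stable. The integral agrees with those of \cite{JR,BR22,BR25}, which are limits of the same integrals of step processes. For the canonical process, $\Lambda^\alpha$ is the largest space of integrable predictable processes \cite{BR22}.

As in the elementary case, the integral commutes with stopping and has no fixed discontinuities. Stopping at $\inf\{s:\int_0^s\|\Psi-\Psi'\|_\HS\wedge1>0\}$ shows that it is \emph{local}: if $\Psi=\Psi'$ a.e.\ on $E\times[0,t]$ for some $E\in\F$, then the two integrals over $[0,t]$ agree a.s.\ on $E$.

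\begin{Lemma}\label{le.pred}
Let $L$ be any cylindrical L\'evy process. Let $\Psi(t,s)$ vanish for $s\ge t$ and be measurable for the product of the Borel $\sigma$-algebra in $t$ and the predictable $\sigma$-algebra in $(\omega,s)$. There is a predictable process $Y$ such that
\begin{equation}\label{eq.Y}
Y(t)=\int_0^t\Psi(t,s)\ud L(s)\quad\text{a.s.}
\end{equation}
for every $t$ for which $\Psi(t,\cdot)$ is admissible.
\end{Lemma}

\begin{proof}
The function $\Psi$ is measurable for a countably generated product $\sigma$-algebra. By Fubini's theorem, the admissible $t$ form a Borel set on which $t\mapsto\Psi(t,\cdot)$ is a Borel map with separable range. The same is then true of the integral $y(t)\in L^0(\Omega;H)$. Put $y(t)=0$ for all other $t$.

Choose countably valued Borel maps $y_n$ with $P(\|y_n(t)-y(t)\|>2^{-n})\le2^{-n}$ for all $t$. Their pointwise limit, set to $0$ where it does not exist, is a jointly measurable version of $y$. Each $y(t)$ is $\F_{t-}$-measurable. So the predictable projection of $y/(1+\|y\|)$ is a version of that process, and it yields $Y$.
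\end{proof}

The last step applies to Bochner integrals as well. We always use these versions.

\subsection{Convolutions with singular kernels}

Let $L$ be symmetric $\alpha$-stable and let $q\in[\alpha,2]$. Consider $Y$ from \eqref{eq.Y}, where
\[
\|\Psi(t,s)\|_\HS\le K(t-s)\phi(s),\qquad s<t,
\]
for a Borel function $K\colon(0,T]\to[0,\infty)$ and a predictable process $\phi\ge0$. For $\lambda>0$ define
\[
h_\lambda(k)=\begin{cases}k^\alpha\big(1+\log_+(k/\lambda)\big),&q=\alpha,\\ \lambda^{q-\alpha}k^\alpha+k^q,&q>\alpha,\end{cases}
\qquad
\kappa(K)^q=\inf_{\lambda>0}\Big(T\lambda^q+\int_0^Th_\lambda(K(t))\ud t\Big).
\]
For $q=\alpha$, the number $\kappa(K)$ is finite if and only if $K^\alpha\log_+K\in L^1$. For $q>\alpha$, it is finite if and only if $K\in L^q$. If it is finite, dominated convergence for each fixed $\lambda$ gives
\begin{equation}\label{eq.kappa}
\lim_{\gamma\to\infty}\kappa(e^{-\gamma\cdot}K)=0.
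\end{equation}
In this subsection $C$ depends only on $L$ and $q$.

\begin{Lemma}\label{le.point}
Suppose that $\E\|\phi\|_\alpha^\alpha<\infty$, and let $\tau$ be the time of the first jump $(s,z)$ with $\phi(s)\rho(z)>1$. Then $P(\tau\le T)\le C\E\|\phi\|_\alpha^\alpha$. If $\Psi(t,\cdot)$ is admissible, then for all $\lambda>0$,
\[
\E\big[\|Y(t)\|^q\1_{\{t<\tau\}}\big]\le C\lambda^qP(\|\phi\|_\alpha>0)+C\int_0^th_\lambda(K(t-s))\,\E\big[\phi(s)^\alpha\1_{\{s\le\tau\}}\big]\ud s.
\]
\end{Lemma}

\begin{proof}
By \eqref{eq.rho}, the expected number of such jumps is at most $C\E\|\phi\|_\alpha^\alpha$. This proves the first claim.

By locality, $Y(t)$ vanishes outside $E=\{\|\phi\|_\alpha>0\}$. By Fatou's lemma it is therefore enough to bound the $q$-th moment on $E\cap\{t<\tau\}$ of the finite sum in \eqref{eq.sum} with integrand $\Psi^{(n)}(t,\cdot)$, uniformly in $n$ and $\delta$.

Write $k=K(t-s)$ and $\phi=\phi(s)$. On $\{t<\tau\}$ the sum equals $Y_1+Y_2$, where $Y_i$ is its restriction to $D_i$, and
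\[
D_1=\{s\le\tau,\ \phi\rho\le1,\ k\phi\rho\le\lambda\},\qquad D_2=\{s\le\tau,\ \phi\rho\le1,\ k\phi\rho>\lambda\}.
\]
From \eqref{eq.BDG}, and \eqref{eq.rho} with $r=\lambda/(k\phi)$, we get
\[
\E\|Y_1\|^2\le C\lambda^{2-\alpha}\,\E\int_0^tk^\alpha\phi^\alpha\1_{\{s\le\tau\}}\ud s.
\]
Since $\|Y_1\|^q\1_E\le\lambda^q\1_E+\lambda^{q-2}\|Y_1\|^2$, the term $Y_1$ obeys the asserted bound.

The set $D_2$ is covered by the shells $\{2^{-j-1}<\phi\rho\le2^{-j}\}$ with $0\le j<\log_2(k/\lambda)$. By \eqref{eq.shell}, the $\nu$-integral of $\|\Psi^{(n)}(t,s)z\|^q$ over the $j$-th shell is at most $C2^{-j(q-\alpha)}k^q\phi^\alpha$. The sum over these $j$ is at most $Ch_\lambda(k)\phi^\alpha$. Now \eqref{eq.BDG} gives the bound for $Y_2$.
\end{proof}

\begin{Theorem}\label{th.mom}
Let $p=\alpha/4$. If $\kappa(K)<\infty$ and $\|\phi\|_\alpha<\infty$ a.s., then $\Psi(t,\cdot)$ is admissible for a.e.\ $t$, and
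\[
\E\|Y\|_q^p\le C\kappa(K)^p\,\E\|\phi\|_\alpha^p.
\]
\end{Theorem}

\begin{proof}
Admissibility follows from Fubini's theorem, because $K^\alpha*\phi^\alpha\in L^1$ a.s. We may assume that $\kappa:=\kappa(K)>0$, since otherwise $K=0$ a.e.

Step 1. Suppose that $\|\phi\|_\alpha\le1$. Put $\pi=P(\|\phi\|_\alpha>0)$, so that $\E\|\phi\|_\alpha^\alpha\le\pi$. For $R\ge1$ apply Lemma \ref{le.point} to $\Psi/R$ and $\phi/R$, integrate over $t$, and optimise over $\lambda$. This gives
\[
P(\|Y\|_q>a)\le P(\tau\le T)+a^{-q}\int_0^T\E\big[\|Y(t)\|^q\1_{\{t<\tau\}}\big]\ud t\le C\pi\big(R^{-\alpha}+(R\kappa/a)^q\big).
\]
For $a\ge\kappa$, the choice $R=(a/\kappa)^{1/2}$ bounds the right side by $C\pi(\kappa/a)^{\alpha/2}$. Since $p<\alpha/2$, it follows that $\E\|Y\|_q^p\le C\kappa^p\pi$.

Step 2. In general, put $\sigma_j=\inf\{s:\int_0^s\phi^\alpha\ge2^{j\alpha}\}\wedge T$ for $j\in\mathbb Z$. Let $Y_j$ correspond to the integrand $\Psi(t,s)\1_{(\sigma_{j-1},\sigma_j]}(s)$. The $L^\alpha$-norm of $\phi\1_{(\sigma_{j-1},\sigma_j]}$ is at most $2^j$, and it vanishes unless $\|\phi\|_\alpha>2^{j-1}$. For a.e.\ $t$ we have $Y(t)=\sum_jY_j(t)$ in probability. As $\|\cdot\|_q^p$ is subadditive, Fatou's lemma and Step 1 yield
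\[
\E\|Y\|_q^p\le\sum_j\E\|Y_j\|_q^p\le C\kappa^p\sum_j2^{jp}P(\|\phi\|_\alpha>2^{j-1})\le C\kappa^p\,\E\|\phi\|_\alpha^p.\qedhere
\]
\end{proof}

\section{Auxiliary results}\label{se.aux}

\subsection{A Gronwall lemma}

The following lemma is standard.

\begin{Lemma}\label{le.gr}
Let $k,m\in L^1(0,T)$ be non-negative and let $a\ge0$. If $m\le a+k*m$ a.e., then $m\le Ca$ a.e., where $C$ depends only on $k$ and $T$.
\end{Lemma}

\begin{proof}
Choose $\gamma\ge0$ such that $\tilde k=e^{-\gamma\cdot}k$ satisfies $\|\tilde k\|_1\le\frac12$, and put $\tilde m=e^{-\gamma\cdot}m$. Iteration gives $\tilde m\le2a+\tilde k^{*n}*\tilde m$, and the last term tends to $0$ in $L^1$.
\end{proof}

\subsection{A maximal inequality for arbitrary semigroups}

\begin{Theorem}\label{th.max}
Let $S$ be any strongly continuous semigroup on $H$, let $M$ be as in Theorem \ref{th.LI}, and let $\Psi$ be an adapted c\`agl\`ad process in $L_\HS(U,H)$. Then $Y(t)=\int_0^tS(t-s)\Psi(s)\ud M(s)$ has a c\`adl\`ag modification. For $T_0\le T$,
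\[
\E\sup_{t\le T_0}\|Y(t)\|\le C\sqrt{T_0}\;\E\sup_{s\le T_0}\|\Psi(s)\|_\HS,
\]
where $C$ depends only on $S$, $T$ and $c$.
\end{Theorem}

\begin{proof}
We may assume $c=1$. After multiplying $S(t)$ and $\Psi(t)$ by $e^{-\gamma t}$, we may also assume that $\mu=\sup_{t\ge0}\|S(t)\|$ is finite. The norm $|x|=\sup_{t\ge0}\|S(t)x\|$ then satisfies $\|x\|\le|x|\le\mu\|x\|$ and $|S(t)x|\le|x|$.

Step 1. Let $\Psi$ be predictable with $\|\Psi\|_\HS\le1$. Fix $n$ and consider the grid of multiples of $2^{-n}T_0$. For a dyadic subinterval $I=[a,a']$ of $[0,T_0]$ of generation at most $n$, put
\[
Y_{a,t}=\int_a^tS(t-s)\Psi(s)\ud M(s),\qquad y(I)=|Y_{a,a'}|,\qquad m(I)=\max_t|Y_{a,t}|,
\]
where $t$ runs through the grid points in $I$. Let $I^-$ and $I^+$ be the left and right halves of $I$. The semigroup property and $y(I^-)\le m(I^-)$ give
\[
m(I)\le m(I^-)\vee\big(y(I^-)+m(I^+)\big)\le\big(m(I^-)\vee m(I^+)\big)+\big(y(I^-)\wedge m(I^+)\big).
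\]
Let $I$ have generation $i$, and let $\mathcal D_j$ be the set of its dyadic subintervals of generation $j$. By induction, $m(I)\le R_1+R_2$, where
\[
R_1=\max_{J\in\mathcal D_n}y(J),\qquad R_2=\sum_{j=i}^{n-1}\max_{J\in\mathcal D_j}\big(y(J^-)\wedge m(J^+)\big).
\]

Write $\E_a=\E[\,\cdot\,|\F_a]$ and $e(I)=\E_a\int_I\|\Psi\|_\HS^2\ud s\le|I|$. Let $\Gamma$ be the least constant such that $\E_am(I)^2\le\Gamma^2|I|$ a.s.\ for all these intervals. It is finite by \eqref{eq.loc}, since the grid is finite. Again by \eqref{eq.loc}, $\E_aR_1^2\le\mu^4e(I)$. Conditioning at the midpoint of each $J$, we find
\[
\E_a\max_{J\in\mathcal D_j}\big(y(J^-)\wedge m(J^+)\big)^4\le\sum_{J\in\mathcal D_j}\E_a\big[y(J^-)^2m(J^+)^2\big]\le\Gamma^22^{i-j-1}|I|\,\mu^4e(I).
\]
Since $\sum_{l\ge1}2^{-l/4}<6$, Minkowski's inequality gives $(\E_aR_2^4)^{1/4}\le6\mu\Gamma^{1/2}(|I|e(I))^{1/4}$. Hence $\Gamma\le\mu^2+6\mu\Gamma^{1/2}$, and so $\Gamma\le49\mu^2$, independently of $n$.

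Apply Markov's inequality to $R_1$ and $R_2$ for $I=[0,T_0]$, let $n\to\infty$, and rescale $\Psi$. For every predictable $\Psi$ with $\|\Psi\|_\HS\le R$ we obtain
\begin{equation}\label{eq.tail}
P\Big(\sup_{t\text{ dyadic}}\|Y(t)\|>r\Big)\le C\big(r^{-2}+T_0R^2r^{-4}\big)\,\E\int_0^{T_0}\|\Psi\|_\HS^2\ud s.
\end{equation}

Step 2. Let $\Psi$ be bounded, let $A$ be the generator of $S$, and put $\Psi_j=j(j-A)^{-1}\Psi$. These processes are uniformly bounded and converge to $\Psi$ pointwise in $L_\HS(U,H)$. The martingale $W_j=\int\Psi_j\ud M$ is c\`adl\`ag in $D(A)$. By the stochastic Fubini theorem, the convolution of $\Psi_j$ equals $W_j(t)+\int_0^tS(t-s)AW_j(s)\ud s$, which is c\`adl\`ag. By \eqref{eq.tail} these convolutions converge uniformly in probability. So $Y$ has a c\`adl\`ag modification.

Step 3. For c\`agl\`ad $\Psi$, the running supremum $\Psi^*(s)=\sup_{s'\le s}\|\Psi(s')\|_\HS$ is finite and predictable. Step 2 for $\Psi\1_{\{\Psi^*\le R\}}$, together with locality, gives the c\`adl\`ag modification. Put $\xi=\sqrt{T_0}\,\Psi^*(T_0)$. With $R=r/\sqrt{T_0}$, inequality \eqref{eq.tail} yields
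\[
P\Big(\sup_{t\le T_0}\|Y(t)\|>r\Big)\le P(\xi>r)+Cr^{-2}\,\E[\xi^2\wedge r^2].
\]
Integration over $r>0$ completes the proof.
\end{proof}

\section{Stochastic evolution equation}\label{se.spde}

We consider \eqref{eq.spde} with an arbitrary $\F_0$-measurable initial condition $X_0$ in $H$, under the following assumptions.
\begin{enumerate}[label=(A\arabic*)]
\item $A$ generates a strongly continuous semigroup $S$ on $H$. The coefficients are maps $F\colon H\to V$ and $G\colon H\to L(U,V)$, where $V\supseteq H$ is a Banach space to which $S$ extends. The choice $V=H$ is allowed.
\item For each $x\in H$, the functions $S(\cdot)F(x)$ and $S(\cdot)G(x)$ are Borel maps from $(0,T]$ into $H$ and $L_\HS(U,H)$, respectively. There are Borel functions $K_F,K_G\colon(0,T]\to[0,\infty)$, with $K_F\in L^1$, such that for all $t\in(0,T]$ and $x,y\in H$,
\begin{align*}
\|S(t)F(0)\|&\le K_F(t),&\|S(t)(F(x)-F(y))\|&\le K_F(t)\|x-y\|,\\
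\|S(t)G(0)\|_\HS&\le K_G(t),&\|S(t)(G(x)-G(y))\|_\HS&\le K_G(t)\|x-y\|.
\end{align*}
\end{enumerate}

\begin{Definition}
A predictable $H$-valued process $X$ is a \emph{mild solution} if, for every $t\in[0,T]$,
\begin{equation}\label{eq.mild}
X(t)=S(t)X_0+\int_0^tS(t-s)F(X(s))\ud s+\int_0^tS(t-s)G(X(s))\ud L(s)\quad\text{a.s.},
\end{equation}
where the first integrand is a.s.\ Bochner integrable and the second is admissible.
\end{Definition}

\begin{Theorem}\label{th.main}
Assume {\upshape(A1)}, {\upshape(A2)} and one of the following:
\begin{enumerate}
\item $L$ is an arbitrary cylindrical L\'evy process, $\int_0^TK_G^2\ud t<\infty$, and $q=2$;
\item $L$ is symmetric $\alpha$-stable, $\alpha\ge1$ or $F=0$, $\int_0^TK_G^\alpha\log_+K_G\ud t<\infty$, and $q=\alpha$;
\item $L$ is symmetric $\alpha$-stable, $\alpha<1$, $\int_0^TK_G\ud t<\infty$, and $q=1$.
\end{enumerate}
Then \eqref{eq.spde} has a mild solution with paths a.s.\ in $L^q(0,T;H)$, and any two such solutions are modifications of each other. If $F\colon H\to H$ and $G\colon H\to L_\HS(U,H)$ are Lipschitz, then {\upshape(i)} applies and the solution has a c\`adl\`ag modification.
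\end{Theorem}

\begin{Theorem}\label{th.sharp}
Let $L$ be the canonical $\alpha$-stable process, $\alpha\in(0,2)$, and let $K\colon(0,T]\to[1,\infty)$ be non-increasing.
\begin{enumerate}
\item If $\int_0^TK^\alpha\log K\ud t=\infty$, then there are a Hilbert space $H$, a contraction semigroup $S$, a vector $X_0\in H$ and a bounded linear map $G\colon H\to L(U,H)$ such that {\upshape(A2)} holds with $F=0$ and $K_G=K$, but \eqref{eq.spde} has no mild solution.
\item If $\int_0^TK\ud t=\infty$, the same is true with a bounded linear map $F\colon H\to H$ in place of $F=0$.
\end{enumerate}
\end{Theorem}

\begin{Remark}\label{re.sharp}
The restrictions on $K$ in Theorem \ref{th.sharp} lose no generality. By the semigroup property, $K_G(t)$ can always be replaced by $1+\sup_{s\le T}\|S(s)\|\cdot\inf_{s\le t}K_G(s)$. A kernel equal to $(t\log^2t)^{-1/\alpha}$ near $0$ belongs to $L^\alpha$ and is covered by Theorem \ref{th.sharp}(i).

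Case (i) of Theorem \ref{th.main} is optimal among conditions that do not depend on the noise. Indeed, for cylindrical Brownian motion the equation constructed in Subsection \ref{ss.sharp} has no solution unless $K\in L^2$. We do not determine the optimal condition for each individual non-stable noise.
\end{Remark}

\begin{Remark}
Condition (A3) of \cite{KR}, taken at $t=0$, says that $F$ and $G$ are Lipschitz. So Theorem \ref{th.main} gives the conclusion of \cite[Th.\ 12]{KR} without conditions (A1) and (A2) of that paper, and for every noise.

For an example with an unbounded kernel, let $A$ be the Dirichlet Laplacian on a bounded open set $\mathcal O\subseteq\R^d$, with $U=H=L^2(\mathcal O)$ and $V=L^1(\mathcal O)$. Let $F(x)=f_0\circ x$ and $G(x)u=(g_0\circ x)u$ for Lipschitz functions $f_0,g_0\colon\R\to\R$. With $p_t$ denoting the heat kernel,
\[
\|S(t)(G(x)-G(y))\|_\HS^2=\int_{\mathcal O}p_{2t}(\zeta,\zeta)\,|g_0(x(\zeta))-g_0(y(\zeta))|^2\ud\zeta\le Ct^{-d/2}\|x-y\|^2.
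\]
Thus $K_G(t)=Ct^{-d/4}$. The equation is well posed for every cylindrical L\'evy process if $d=1$. For symmetric $\alpha$-stable noise it is well posed if $(\alpha\vee1)d<4$, or if $f_0=0$ and $\alpha d<4$. For the canonical process, $\alpha d<4$ is necessary already when $g_0=1$; see \cite{R18}.
\end{Remark}

In the proof of Theorem \ref{th.main} we may assume that $X_0$ has all moments. Indeed, passing to the equivalent measure with density proportional to $e^{-\|X_0\|}$ preserves the law of $L$, its L\'evy property and the stochastic integrals. We denote the right side of \eqref{eq.mild} by $\T X(t)$. If $X$ is predictable with paths in $L^q$, then $\T X(t)$ is defined for a.e.\ $t$ by Fubini's theorem.

\subsection{Pathwise uniqueness}

In case (i), take $b$, $M$ and $\tau$ from Theorem \ref{th.LI}. Let $\T_M$ be the map $\T$ for the noise $t\langle b,\cdot\rangle+M(t)$. Put $K_1=K_F+\|b\|K_G$ and $k=2\|K_1\|_1K_1+2cK_G^2$, so that $k\in L^1$. By \eqref{eq.loc} and the Cauchy--Schwarz inequality,
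\begin{equation}\label{eq.c1}
\E\|\T_MX(t)-\T_MX'(t)\|^2\le\int_0^tk(t-s)\,\E\|X(s)-X'(s)\|^2\ud s.
\end{equation}

In cases (ii) and (iii), let $p=\alpha/4$ and $d(X,X')=\E\|e^{-\gamma\cdot}(X-X')\|_q^p$. Apply Theorem \ref{th.mom} with the kernel $e^{-\gamma\cdot}K_G$ and $\phi=e^{-\gamma\cdot}\|X-X'\|$, and note that $\|\phi\|_\alpha\le T^{1/\alpha-1/q}\|\phi\|_q$. A drift is present only if $q\ge1$, and then Young's inequality applies to it. By \eqref{eq.kappa} we can fix $\gamma$ so large that
\begin{equation}\label{eq.c2}
d(\T X,\T X')\le\big(\|e^{-\gamma\cdot}K_F\|_1^p+C\kappa(e^{-\gamma\cdot}K_G)^p\big)\,d(X,X')\le\tfrac12d(X,X')
\end{equation}
for all predictable $X$ and $X'$ with paths in $L^q$.

\begin{Proposition}\label{pr.uni}
In the setting of Theorem \ref{th.main}, let $\theta$ be a stopping time. Suppose that $X$ and $X'$ are predictable, have paths in $L^q$, and satisfy \eqref{eq.mild} on $\{t<\theta\}$ for a.e.\ $t$. Then $X=X'$ a.e.\ on $\{(\omega,t):t<\theta\}$.
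\end{Proposition}

\begin{proof}
Let $\sigma=\theta\wedge\inf\{t:\int_0^t\|X-X'\|^q\ge n\}$. In case (i), replace $\sigma$ by $\sigma\wedge\tau$. Put $\tilde X=X\1_{[0,\sigma]}+X'\1_{(\sigma,T]}$. By locality,
\[
\tilde X-X'=(\T\tilde X-\T X')\1_{[0,\sigma)}\quad\text{a.e.}
\]
In cases (ii) and (iii), \eqref{eq.c2} gives $d(\tilde X,X')\le\frac12d(\tilde X,X')<\infty$. In case (i) we may write $\T_M$ for $\T$ in this identity. By \eqref{eq.c1}, the integrable function $m(t)=\E\|\tilde X(t)-X'(t)\|^2$ then satisfies $m\le k*m$ a.e., and it vanishes by Lemma \ref{le.gr}.

In all cases $X=X'$ a.e.\ before $\sigma$. Let $n\to\infty$ and, in case (i), let $\epsilon\to0$ in Theorem \ref{th.LI}.
\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem \ref{th.main}]
(1) \emph{Uniqueness.} By Proposition \ref{pr.uni}, two solutions agree a.e.\ on $\Omega\times[0,T]$. The right sides of \eqref{eq.mild} then agree a.s.\ for every $t$.

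(2) \emph{Existence in case} (i). Take $b_n$, $M_n$ and $\tau_n$ from Theorem \ref{th.LI} with $\epsilon=2^{-n}$. Consider the Banach space of predictable processes, up to modification, with finite norm $\sup_t(e^{-\gamma t}\E\|X(t)\|^2)^{1/2}$. It contains $\T_{M_n}0$ by (A2). By \eqref{eq.c1}, the map $\T_{M_n}$ is a contraction on it for large $\gamma$.

Let $X^n$ be the fixed point. Its integrals in \eqref{eq.mild} exist for every $t$, and by \eqref{eq.loc} it satisfies \eqref{eq.mild} on $\{t<\tau_n\}$. Proposition \ref{pr.uni} and locality show that $X^n(t)=X^j(t)$ a.s.\ on $\{t<\tau_n\wedge\tau_j\}$, for every $t$.

Put $X=\lim_nX^n$ where the limit exists, and $X=0$ elsewhere. Then $X$ is predictable, and $X(t)=X^n(t)$ a.s.\ on $\Omega_n=\bigcap_{j\ge n}\{\tau_j>T\}$. Since $P(\Omega_n)\to1$, locality shows that $X$ is a mild solution with paths in $L^2$.

(3) \emph{Existence in cases} (ii) \emph{and} (iii). The predictable processes with $d(X,0)<\infty$, up to equality a.e., form a complete metric space. It contains $\T0$, by Theorem \ref{th.mom} with $\phi=1$. By \eqref{eq.c2} there is $X$ in this space with $X=\T X$ a.e. It remains to show that the integrals exist for \emph{every} $t$.

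Let $\phi=1+\|X\|$ and $\sigma=\inf\{t:\int_0^t\phi^q\ge n\}$. Apply Lemma \ref{le.point} with $\lambda=1$ to the integrand $R^{-1}S(t-s)G(X(s))\1_{\{s\le\sigma\}}$ and the process $R^{-1}\phi\1_{[0,\sigma]}$. Since $\phi^\alpha\le\phi^q$, the resulting stopping time satisfies $P(\tau\le T)\le CnR^{-\alpha}$.

The function $m(t)=\E[\phi(t)^q\1_{\{t<\sigma\wedge\tau\}}]$ is integrable. Lemma \ref{le.point}, and Jensen's inequality for the drift, give
\[
m\le C+Ck*m\quad\text{a.e.},\qquad k:=h_1(K_G)+K_F\in L^1,
\]
with $C$ depending on $R$. By Lemma \ref{le.gr}, $m$ is essentially bounded. Hence $k*m(t)<\infty$ for every $t$, and so $k*\phi^q(t)<\infty$ a.s.\ on $\{\sigma\wedge\tau>T\}$.

Choosing first $n$ and then $R$ large makes the probability of this event arbitrarily close to $1$. Thus $k*\phi^q(t)<\infty$ a.s.\ for every $t$. We have $k\ge K_G^\alpha+K_F$, and $q\ge1$ unless $F=0$. So both integrals in $\T X(t)$ exist for every $t$. The predictable version of $\T X$ from Lemma \ref{le.pred} equals $X$ a.e., and it is therefore a mild solution.

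(4) \emph{C\`adl\`ag paths.} Let $F$ and $G$ be Lipschitz, and fix $n$. Consider the Banach space of adapted c\`adl\`ag processes on $[0,T_0]$ with finite norm $\E\sup_t\|X(t)\|$. By Theorem \ref{th.max}, the map $X\mapsto\T_{M_n}(X(\cdot-))$ acts on this space with Lipschitz constant $C(T_0+\sqrt{T_0})$. It has a fixed point for some $T_0>0$ that does not depend on the initial condition.

Restarting at the multiples of $T_0$ gives a c\`adl\`ag process $\tilde X^n$ on $[0,T]$ with $\tilde X^n=\T_{M_n}(\tilde X^n(\cdot-))$. Since $\tilde X^n(\cdot-)=\tilde X^n$ a.e., Proposition \ref{pr.uni} for the noise $t\langle b_n,\cdot\rangle+M_n(t)$ shows that $\tilde X^n(\cdot-)=X^n$ a.e. Hence $\tilde X^n$ is a modification of $X^n$. The processes $\tilde X^j$, $j\ge n$, are indistinguishable on $\Omega_n$, and so they define a c\`adl\`ag modification of $X$.
\end{proof}

\subsection{Proof of sharpness}\label{ss.sharp}

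\begin{proof}[Proof of Theorem \ref{th.sharp}]
(1) \emph{The equation.} In both cases $K$ is unbounded, so $t_n=\sup\{t\le T:K(t)^2\ge n\}$ is positive for all $n\ge1$. Let $H_1=\bigoplus_nL^2(0,t_n)$, and let $S_1$ act as the left shift on each summand. Let $W\colon U\to H_1$ be the isometry that maps $e_n$ to the constant function $t_n^{-1/2}$ in the $n$-th summand. Then
\[
k(t)^2:=\|S_1(t)W\|_\HS^2=\sum_n(1-t/t_n)_+.
\]
At most $K(t)^2$ terms are non-zero. For $2t\le T$, at least $\lfloor K(2t)^2\rfloor$ terms are at least $\frac12$. Hence
\begin{equation}\label{eq.k}
k(t)\le K(t)\quad(t\le T),\qquad k(t)\ge\tfrac12K(2t)\quad(t\le T/2).
\end{equation}
We set $k(t)=0$ for $t\le0$.

Let $H=\R\oplus H_1\oplus H_1$, $S(t)=\mathrm{Id}\oplus S_1(t)\oplus\mathrm{Id}$ and $X_0=(1,0,0)$. Fix a linear isometry $\iota\colon H_1\to U$ and a unit vector $y_0\in H_1$. For $x=(x_0,x_1,x_2)$ define
\[
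G(x)u=\big(0,\ x_0Wu,\ \langle\iota x_1,u\rangle y_0\big).
\]
Let $F=0$ in case (i) and $F(x)=(0,0,x_1)$ in case (ii). Condition (A2) holds, because
\[
\|S(t)G(x)\|_\HS^2=x_0^2k(t)^2+\|x_1\|^2\le K(t)^2\|x\|^2.
\]

Suppose that a mild solution exists. Its first component is $1$, so admissibility forces $k\in L^\alpha$. Its second component is $Y(t)=\int_0^tS_1(t-s)W\ud L(s)$. Put $q=\alpha$ in case (i) and $q=1$ in case (ii). The integrals in the third component exist at time $T$ only if $\|Y\|_q<\infty$ a.s. We show that $\|Y\|_q=\infty$ a.s.

(2) \emph{Conditioning on the jump sizes.} We use the representation of $L$ as a subordinated Brownian motion; cf.\ \cite{BZ,R18}. For a suitable $c_\alpha>0$,
\[
c_\alpha\int_0^\infty\big(1-e^{-r^2\|u\|^2/2}\big)r^{-1-\alpha}\ud r=\|u\|^\alpha.
\]
So $\nu$ is the image under $(r,\xi)\mapsto r\xi$ of the product of $c_\alpha r^{-1-\alpha}\ud r$ and the standard Gaussian measure on $\R^\infty$. By the law of large numbers, $r$ is a function of $z=r\xi$. Thus the jumps are $(s_j,r_j\xi_j)$, where the points $(s_j,r_j)$ form a Poisson process with intensity $c_\alpha r^{-1-\alpha}\ud s\ud r$ and the $\xi_j$ are independent standard Gaussian marks. Let $\mathcal G$ be generated by the points $(s_j,r_j)$, and put $v(t)=\sum_jr_j^2k(t-s_j)^2$.

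The function $\rho(z)=r$ satisfies \eqref{eq.rho}, so \eqref{eq.sum} holds for it. Hence $Y(t)$ is the limit in probability, as $\delta\to0$ and then $n\to\infty$, of
\[
\sum_{s_j<t,\ r_j>\delta}r_jS_1(t-s_j)WP_n\xi_j.
\]
Given $\mathcal G$, these sums are centred Gaussian, and their second moments increase to $v(t)$. A centred Gaussian vector $\zeta$ with covariance eigenvalues $a_i$ satisfies $\E e^{-\lambda\|\zeta\|^2}=\prod_i(1+2\lambda a_i)^{-1/2}\le(1+2\lambda\E\|\zeta\|^2)^{-1/2}$. Therefore
\[
\E\big[e^{-\lambda\|Y(t)\|^2}\,\big|\,\mathcal G\big]\le(1+2\lambda v(t))^{-1/2}
\]
for every $\mathcal G$-measurable $\lambda>0$. In particular $v(t)<\infty$ a.s. The choice $\lambda=1/(\epsilon v(t))$ gives $P(\|Y(t)\|^2<\epsilon v(t)\,|\,\mathcal G)\le2\sqrt\epsilon$ for $\mathcal G$-measurable $\epsilon\ge0$.

Let $E=\{\|Y\|_q^q\le n\}$ and $\pi=P(E\,|\,\mathcal G)$. With $\epsilon=\pi^2/16$ we obtain
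\[
n\ge\int_0^T\E\big[\|Y(t)\|^q\1_E\,\big|\,\mathcal G\big]\ud t\ge\frac\pi2\Big(\frac\pi4\Big)^q\int_0^Tv(t)^{q/2}\ud t.
\]
It is thus enough to prove that $\int_0^Tv^{q/2}\ud t=\infty$ a.s. In case (ii) this is immediate: $v(t)^{1/2}\ge r_jk(t-s_j)$ for any jump with $s_j<T$, and $k$ is not integrable at $0$ by \eqref{eq.k}.

(3) \emph{The logarithm.} In case (i), let $\eta$ consist of the points with $s_j<T$ and $r_j<1$. Let $v_1\le v$ be the corresponding part of the sum, and put $\Phi=\int_0^Tv_1^{\alpha/2}\ud t$. With the convention $0\cdot\infty=0$, define
\[
f(\eta,s,r)=e^{-\Phi}\int_{\{0<v_1<\infty\}}v_1(t)^{\alpha/2-1}r^2k(t-s)^2\ud t.
\]
The sum of $f(\eta,s_j,r_j)$ over the points of $\eta$ equals $\Phi e^{-\Phi}\le1$. The Mecke equation \cite[Th.\ 4.1]{LP} expresses the expectation of this sum as
\[
c_\alpha\int_0^T\!\!\int_0^1\E f(\eta+\delta_{(s,r)},s,r)\,r^{-1-\alpha}\ud r\ud s.
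\]
Adding the point $(s,r)$ increases $v_1(t)$ by $r^2k(t-s)^2$, and it increases $\Phi$ by at most $\|k\|_\alpha^\alpha$. Moreover, $(v_1+r^2k^2)^{\alpha/2-1}r^2k^2\ge\frac12(rk)^\alpha$ whenever $rk>\sqrt{v_1}$. Integrating over these $r$, we find
\[
1\ge\frac{c_\alpha}2\,e^{-\|k\|_\alpha^\alpha}\;\E\bigg[e^{-\Phi}\int_0^T\!\!\int_0^tk(s)^\alpha\log_+\frac{k(s)}{\sqrt{v_1(t)}}\ud s\ud t\bigg].
\]
By \eqref{eq.k}, the function $k^\alpha\log_+k$ is not integrable at $0$. So the inner integral is infinite whenever $v_1(t)<\infty$. On $\{\Phi<\infty\}$ this is the case for a.e.\ $t$. Hence $P(\Phi<\infty)=0$, and $\int_0^Tv^{\alpha/2}\ud t\ge\Phi=\infty$ a.s.
\end{proof}

\end{document}
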